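\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\HH}{{\rm H}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\mult}{{\rm mult}}

\begin{document}

\title{Base point free multiples of nef divisors on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laface and Testa characterized the semiampleness of nef divisors on rational surfaces with pseudo-effective anticanonical divisor. We make their criterion effective and remove the assumption on the surface. For any big and nef divisor $N$ on any smooth projective rational surface, in any characteristic, we determine the base locus of $|mN|$ from an explicit value of $m$ on. This value is optimal whenever $0\le K_X\cdot N\le 4N^2-2$. If $-K_X$ is pseudo-effective and not effective, then every nef divisor has a base point free multiple $mN$ with $1\le m\le 11$, and $11$ is optimal.
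\end{abstract}

\maketitle

\section*{Introduction}

Let $N$ be a nef divisor on a smooth projective rational surface $X$; the ground field is algebraically closed, of arbitrary characteristic. When $-K_X$ is pseudo-effective, Laface and Testa~\cite[Theorems~4.1 and~5.4]{LT} prove the following dichotomy. If $|{-K_X}|$ is empty, then $N$ is always semiample. If $|{-K_X}|$ contains a divisor $E$, then all nef divisors are semiample exactly when those orthogonal to $K_X$ generate a finite subgroup $\Gamma$ of $\Pic(E)$. Their hypothesis forces $K_X\cdot N\le0$, and their conclusion does not say which multiples of $N$ are base point free. In this paper we address both points. Our main concern is the region $K_X\cdot N\ge0$, where semiampleness can fail.

Suppose that $N$ is big, with no assumption on $-K_X$, and let $m_0(N)$ be the least even integer which is greater than or equal to
\begin{equation}\label{mu}
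\mu(N):=\max_{j\in\bZ,\ j\ge1}\ j\bigl(K_X\cdot N+2-(j-1)N^2\bigr).
\end{equation}
For instance, if $K_X\cdot N\le 2N^2-2$, then $m_0(N)$ is either $K_X\cdot N+2$ or $K_X\cdot N+3$. After contracting the exceptional curves orthogonal to $N$, we attach to $N$ a numerically defined effective divisor $Z$, which takes the place of $E$. Our main result, Theorem~\ref{main}, computes the base locus and the first cohomology group of $mN$ for every positive $m\ge m_0(N)$. In particular, for these values of $m$,
\[
|mN| \text{ is base point free}\quad\Longleftrightarrow\quad \cO_Z(mN)\simeq\cO_Z .
\]
The bound $m_0(N)$ cannot be lowered for any pair of invariants in the range $0\le K_X\cdot N\le4N^2-2$. We do not know the optimal bound for larger values of $K_X\cdot N$. If $K_X\cdot N=0$, then the bound is $2$ and $N$ need not be big: the dichotomy of~\cite{LT} holds on every rational surface, one divisor at a time and for all $m\ge2$ (Theorem~\ref{wall}).

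If $-K_X$ is pseudo-effective and not effective, we also describe the system $|N|$ itself. A big and nef divisor $N$ has $h^1(X,N)=0$ and, unless $K_X\cdot N=0$ and $N^2\le4$, it has a base point exactly when it has degree one on an effective divisor of arithmetic genus one (Theorem~\ref{bigpe}). For every nef divisor $N$, one of $N,2N,\dots,11N$ is base point free. The least positive integer $m$ such that $|mN|$ is base point free for all such $X$ and $N$ is $27720$ (Corollary~\ref{uniform}).

Nef linear systems on rational surfaces with an effective anticanonical divisor were described completely by Harbourne~\cite[Theorem~III.1]{Ha}, and we claim nothing new for those surfaces. For arbitrary complex surfaces, the closest result is due to Tan~\cite{Ta}: the base locus of $|mN|$ lies on curves orthogonal to $N$ as soon as
\[
m>1+\frac{(K_X\cdot N+2)^2}{4N^2}-\frac{K_X^2}{4}.
\]
This can be smaller than our bound if $K_X^2$ is not very negative. However, on a rational surface $K_X^2$ can be as low as $-N^2-2K_X\cdot N$ with $N$ ample. Tan's bound is then the maximum in~\eqref{mu} over all \emph{real} $j$, and it tends to infinity with $N^2$ even when $K_X\cdot N=0$. Like Tan, we use the vector bundle method of Reider~\cite{Re,BFS}. The new ingredient is a bound for the genus of a curve of given degree, which replaces the direct use of the Hodge Index Theorem. When $-K_X$ is pseudo-effective and orthogonal to a big divisor $N$, base points can also be studied with Reider-type theorems on normal surfaces: see~\cite{Sa2,KM} in characteristic zero, and~\cite{En} in positive characteristic under an additional hypothesis. The model for Theorem~\ref{bigpe} is the corresponding statement for Enriques surfaces~\cite{CD}.

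Section~\ref{nota} fixes the notation. The genus bound is proved in Section~\ref{genus} and the main theorem in Section~\ref{big}. Section~\ref{ktriv} deals with nef divisors orthogonal to $K_X$, and Section~\ref{pseff} with surfaces whose anticanonical divisor is pseudo-effective but not effective. The examples in Section~\ref{exa} establish the optimality statements.

\section{Notation}\label{nota}

Throughout, $X$ is a smooth projective rational surface over an algebraically closed field and $K=K_X$. A divisor class is \emph{effective} if it has a non-zero section. An \emph{exceptional curve} is a $(-1)$-curve. We fix an ample divisor $H$ with $K\cdot H<0$; to obtain one, add to any ample divisor a large multiple of the pull-back of a line or of a fiber from a minimal model. For a divisor $B$ we put
\[
\gamma(B):=B\cdot(B+K)=2p_a(B)-2,
\]
which is an even integer. We use the following standard facts.
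\begin{itemize}
\item[(F1)] If $B\ne0$ is effective, then $\HH^1(B,\cO_B)$ is dual to $\HH^0(X,K+B)$, and $h^0(X,K+B)\ge p_a(B)$. In particular $K+B$ is effective if $\gamma(B)\ge0$.
\item[(F2)] If $\HH^1(B,\cO_B)=0$, then a line bundle on $B$ of degree zero on every component is trivial~\cite{Ar}.
\item[(F3)] If $D^2\ge0$ and $D\cdot W\ge0$ for some $\bQ$-effective class $W$ with $W^2>0$, then $D\cdot N\ge0$ for every nef $N$. This follows from the Hodge Index Theorem.
\end{itemize}

Let $N\neq0$ be a nef divisor. We say that $X$ is \emph{$N$-minimal} if no exceptional curve is orthogonal to $N$. Contracting such curves one at a time, we obtain a birational morphism $\pi\colon X\to X'$ with $N\sim\pi^*N'$ and $X'$ an $N'$-minimal surface. We call it an \emph{$N$-minimal model}. Passing to it changes neither $N^2$ and $K\cdot N$, nor the cohomology and the base point freeness of the multiples of $N$.

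Suppose that $N$ is big. A \emph{null curve} is an integral curve orthogonal to $N$, and a $\bQ$-divisor is \emph{null} if its components are null curves. The null curves are finite in number and their intersection matrix is negative definite. Their union is the \emph{null locus}.

\begin{definition}
Let $N$ be big and nef and let $X$ be $N$-minimal. We denote by $\Delta$ the unique null $\bQ$-divisor such that $(K+\Delta)\cdot C=0$ for every null curve $C$. The \emph{anticanonical cycle} of $N$ is $Z:=\lfloor\Delta\rfloor$.
\end{definition}

By minimality $K\cdot C\ge0$ for every null curve $C$, so $\Delta$ and $Z$ are effective by negative definiteness. If $\Sigma$ is a connected component of the null locus and $B$ is a null divisor, then $B_\Sigma$ is the part of $B$ supported on $\Sigma$. A line bundle on the zero divisor is regarded as trivial.

\begin{remark}\label{rational}
Suppose that $K+G$ is not effective for any effective null divisor $G$; this is clearly the case if $K\cdot N<0$. Then by (F1) and (F2) the line bundle $\cO_Z(mN)$ is trivial and $\HH^1(Z,mN)=0$ for every $m$.
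\end{remark}

\section{The genus of a curve of given degree}\label{genus}

\begin{lemma}\label{adjoint}
Let $N\ne0$ be nef and let $X$ be $N$-minimal. Then either $K+N$ is nef, or $X$ is $\bP^2$ or a Hirzebruch surface. In the latter case $K\cdot N<0$.
\end{lemma}

\begin{proof}
If $K+N$ is not nef, then by the Cone Theorem it is negative on a $K$-negative extremal ray. By minimality this ray is not spanned by an exceptional curve, and we apply the classification of extremal rays~\cite[Theorem~2.1]{Mo}. On $\bP^2$ and on Hirzebruch surfaces $-K$ is big, which gives the last assertion.
\end{proof}

In particular, on any rational surface a nef divisor $N$ with $N^2=0$ and $K\cdot N<0$ is pulled back from a Hirzebruch surface, because $(K+N)\cdot N<0$. It is therefore a multiple of the fiber class of a ruling $X\to\bP^1$; it is base point free and $h^1(X,N)=0$.

For the rest of this section $N$ is big and nef and $A:=K+N$ is nef. Here and in the sequel we write
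\[
n:=N^2,\qquad \kappa:=K\cdot N .
\]
These integers have the same parity. The next lemma is an analogue of Clifford's inequality.

\begin{lemma}\label{clifford}
If $W$ is an effective class with $2N\cdot W\le n+\kappa$, then
\[
W\cdot(W-K)\le N\cdot W .
\]
\end{lemma}

\begin{proof}
The assertion is equivalent to $W^2\le A\cdot W$. Suppose that $W^2>A\cdot W$. Then $W^2>0$, so that $N\cdot W>0$, and $t:=A\cdot W/W^2$ lies in $[0,1)$. The class $A':=2tW-A$ satisfies $A'^2=A^2\ge0$ and $A'\cdot W=A\cdot W\ge0$. By (F3) we have $A'\cdot N\ge0$. Hence $n+\kappa=A\cdot N\le 2t\,N\cdot W<2N\cdot W$, a contradiction.
\end{proof}

For $j\ge1$ define
\[
\varphi_j(b):=(2j-1)b+j\kappa-j(j-1)n ,
\]
so that $\max_j\varphi_j(1)=\mu(N)-1$.

\begin{prop}\label{castelnuovo}
Let $B\neq0$ be an effective divisor and let $b=N\cdot B$.
\begin{enumerate}
\item[(i)] If $2b+\kappa\le n$ and $\gamma(B)\ge0$, then $\gamma(B)\le b+\kappa$.
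\item[(ii)] If $\kappa\ge0$, then $\gamma(B)\le\max_{j\ge1}\varphi_j(b)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply Lemma~\ref{clifford} to $W=K+B$, which is effective by (F1).

Since $\varphi_1(b)=b+\kappa\ge0$, part (ii) follows from (i) if $2b+\kappa\le n$. Otherwise choose $j\ge1$ with $(2j-1)n\le 2b+\kappa\le(2j+1)n$, and put
\[
W:=jN-B,\qquad W':=K-W .
\]
The choice of $j$ says precisely that $2N\cdot W$ and $2N\cdot W'$ are both at most $n+\kappa$. Let
\[
q:=W\cdot(W-K)=W'\cdot(W'-K)=\gamma(B)-2jb-j\kappa+j^2n .
\]
Then
\[
q-N\cdot W=\gamma(B)-\varphi_j(b),\qquad q-N\cdot W'=\gamma(B)-\varphi_{j+1}(b).
\]
Suppose that both these numbers are positive. Adding them gives $2q>\kappa\ge0$, so $\chi(X,W)=1+q/2>0$. By Serre duality one of $W$ and $W'$ is effective, and this contradicts Lemma~\ref{clifford}.
\end{proof}

\section{Big and nef divisors}\label{big}

In this section $N$ is big and nef and $X$ is $N$-minimal. We first show that $Z$ controls every thickening of the null locus. The underlying vanishing is well known (see~\cite{Gi,Sa1}); we include a proof valid in every characteristic.

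\begin{lemma}\label{local}
Let $B$ be an effective null divisor and let $m$ be an integer.
\begin{enumerate}
\item[(i)] If $B\ge Z$, then $\HH^1(B,mN)\to\HH^1(Z,mN)$ is an isomorphism.
\item[(ii)] If $\cO_X(mN)$ is trivial on $Z_\Sigma$, then it is trivial on $B_\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $\HH^1(G,mN-Z)=0$ for every effective null divisor $G$. Suppose that $G\ne0$. The coefficients of $\Delta-Z$ lie in $[0,1)$, so the positive part $P$ of $G-(\Delta-Z)$ has the same support as $G$. Since $P\cdot(G-\Delta+Z)\le P^2<0$, some component $C$ of $G$ has $(G-\Delta+Z)\cdot C<0$. In the sequence
\[
0\longrightarrow\cO_C(mN-Z-G+C)\longrightarrow\cO_G(mN-Z)\longrightarrow\cO_{G-C}(mN-Z)\longrightarrow0
\]
the first term has degree $(K+C)\cdot C-(G-\Delta+Z)\cdot C>2p_a(C)-2$. The claim follows by induction on $G$.

Taking $G=B-Z$ we obtain (i), and also the surjectivity of $\HH^0(B,mN)\to\HH^0(Z,mN)$. For (ii) we may enlarge $B$ so that $B\ge Z$ and $B_\Sigma$ has support $\Sigma$. If $Z_\Sigma\ne0$, lift a trivializing section to $B_\Sigma$. The lift vanishes nowhere, because $\Sigma$ is connected and $N$ has degree zero on its components. If $Z_\Sigma=0$, then the claim with $m=0$ gives $\HH^1(B_\Sigma,\cO_{B_\Sigma})=0$ and we use (F2).
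\end{proof}

Next we set up Reider's method in the form that we need. As in~\cite{Ta}, the divisor $L$ below is not assumed to be nef.

\begin{definition}
An \emph{obstruction of length $\ell$} for a divisor $D$ is a pair $(\xi,e)$, where $\xi\subset X$ is a finite subscheme of length $\ell\ge0$ and $e$ is a non-zero linear form on $\HH^1(X,\cI_\xi(D))$. If $\ell>0$, we further require that $\xi$ is minimal among the subschemes for which $\HH^0(X,D)\to\HH^0(\xi,D)$ is not surjective, and that $e$ does not vanish on the cokernel $Q\subset\HH^1(X,\cI_\xi(D))$ of this map.
\end{definition}

Put $L:=D-K$. By Serre duality $e$ defines a non-split extension
\begin{equation}\label{serre}
0\longrightarrow\cO_X\xrightarrow{\ s\ }V\longrightarrow\cI_\xi(L)\longrightarrow0 .
\end{equation}
The sheaf $V$ is locally free. Indeed, otherwise $V^{\vee\vee}/\cO_X=\cI_{\xi'}(L)$ for a proper subscheme $\xi'$ of $\xi$, and $e$ factors through $\HH^1(X,\cI_{\xi'}(D))$; but $Q$ maps to zero in this group by the minimality of $\xi$. We have $c_1(V)=L$ and $c_2(V)=\ell$. We call the obstruction \emph{unstable} if $V$ has a subsheaf $\cO_X(P)$ with $2N\cdot P\ge N\cdot L$.

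\begin{lemma}\label{unstable}
An obstruction of length $\ell$ is unstable if $L^2\ge4\ell$. It is also unstable if $\kappa\le0$ and $L^2\ge4\ell-2$.
\end{lemma}

\begin{proof}
In both cases $\chi(V^\vee\otimes V)=4+L^2-4\ell\ge2$. If $V$ were slope stable for an ample divisor of negative canonical degree, then $\Hom(V,V)$ would be one-dimensional and $\Ext^2(V,V)=\Hom(V,V(K))^\vee$ would vanish, so that $\chi(V^\vee\otimes V)\le1$. Thus $V$ is not stable for any such polarization.

Suppose that $L^2\ge4\ell$, and choose a saturated $\cO_X(P)\subset V$ with $(2P-L)\cdot H\ge0$. Computing $c_2(V)$ gives $P\cdot(L-P)\le\ell$. Hence $(2P-L)^2\ge L^2-4\ell\ge0$, and (F3) gives $(2P-L)\cdot N\ge0$.

Suppose that $\kappa\le0$. For each $t\ge0$ there is $\cO_X(P_t)\subset V$ with $(2P_t-L)\cdot(H+tN)\ge0$. The $H$-degrees of the invertible subsheaves of $V$ are bounded above, so the integer $(2P_t-L)\cdot N$ is non-negative for large $t$.
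\end{proof}

\begin{lemma}\label{reider}
Let $(\xi,e)$ be an unstable obstruction of length $\ell$ for $D$, and assume that $N\cdot L>0$. There is an effective divisor $B\ne0$ containing $\xi$ such that:
\begin{enumerate}
\item[(i)] $2N\cdot B\le N\cdot L$ and $B\cdot(L-B)=D\cdot B-\gamma(B)\le\ell$;
\item[(ii)] if $\ell=0$, then $e$ vanishes on the kernel of $\HH^1(X,D)\to\HH^1(B,D)$, and if $\ell>0$, then $\HH^0(B,D)\to\HH^0(\xi,D)$ is not surjective;
\item[(iii)] if $\ell\le1$, then $B'\cdot(L-B)\le\ell$ for every $\bQ$-divisor $B'$ with $0\le B'\le B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\colon\cO_X(P)\to V$ be an inclusion with $2N\cdot P\ge N\cdot L$. Since $N$ is nef we may assume that it is saturated. As $N\cdot P>0$, the map $t$ does not factor through $\cO_X$. Thus the composite $s\wedge t\colon\cO_X(P)\to\cI_\xi(L)$ vanishes on an effective divisor $B\sim L-P$ containing $\xi$, and $B\ne0$ because~\eqref{serre} does not split. Part (i) follows from $P\cdot(L-P)\le c_2(V)$.

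The extension~\eqref{serre} splits over $\cO_X(L-B)\subset\cI_\xi(L)$. Hence $e$ vanishes on the image of $\HH^1(X,D-B)$, which is the kernel of $\HH^1(X,\cI_\xi(D))\to\HH^1(B,\cI_{\xi/B}(D))$. If $\ell>0$, it follows that $Q$ has non-zero image in the last group. This proves (ii).

Let $\ell\le1$, let $S$ be a component of $B$ and let $\nu$ be its normalization. The maps $\nu^*s$ and $\nu^*t$ are non-zero and have the same saturation in $\nu^*V$. Therefore $P\cdot S=z(\nu^*s)-z(\nu^*t)$, where $z$ is the number of zeros counted with multiplicity. If $\ell=0$, we obtain $P\cdot S\le0$. If $\xi$ is a point $x$, then $z(\nu^*s)=\mult_xS$. If $t$ vanishes at $x$, then $z(\nu^*t)\ge\mult_xS$ and again $P\cdot S\le0$. If $t$ does not vanish at $x$, then $s\wedge t$ is one of the two coordinates of $s$ in a local frame of $V$, and these coordinates generate the maximal ideal of $x$. In this case $B$ is smooth at $x$, so $P\cdot S\le0$ for all components except at most one, which has multiplicity one in $B$ and satisfies $P\cdot S\le1$. In all cases (iii) follows.
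\end{proof}

\begin{lemma}\label{estimate}
Assume that $K+N$ is nef and that either $\kappa\ge0$ and $m\ge m_0(N)$, or $\kappa\le-2$ and $m=1$. Let $L=mN-K$. Then $N\cdot L>0$ and $L^2\ge4$, and every effective divisor $B$ with $0<2N\cdot B\le N\cdot L$ satisfies $B\cdot(L-B)\ge2$. If $\kappa\ge0$ and $m>m_0(N)$, then $L^2\ge8$ and $B\cdot(L-B)\ge3$.
\end{lemma}

\begin{proof}
Write $b=N\cdot B$, $\gamma=\gamma(B)$, $\mu=\mu(N)$ and $m_0=m_0(N)$. We have $b\ge1$, $2b+\kappa\le mn$ and $B\cdot(L-B)=mb-\gamma$.

Suppose that $\kappa\le-2$ and $m=1$. Then $N\cdot L>0$ and $L^2=(K+N)^2-4\kappa\ge8$. Moreover $b-\gamma\ge2$: this is clear if $\gamma<0$, and otherwise it follows from Proposition~\ref{castelnuovo}(i).

Suppose now that $\kappa\ge0$. Since $m\ge\kappa+2$, we have $N\cdot L=mn-\kappa>0$. From $(K+N)^2\ge0$ we get $K^2\ge-n-2\kappa$, and hence
\[
L^2\ge(m+1)\bigl((m-1)n-2\kappa\bigr).
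\]
If $n\ge2$, the right hand side is at least $2(m+1)$. If $n=1$, then $\kappa\ge1$, and the term $j=2$ of~\eqref{mu} gives $m_0\ge2\kappa+2\ge4$. In both cases the bounds for $L^2$ follow.

Let $i$ be the least index at which $\varphi_i(b)$ is maximal. If $i>1$, then
\[
0<\varphi_i(b)-\varphi_{i-1}(b)=2b+\kappa-2(i-1)n\le(m-2i+2)n .
\]
Thus $m\ge2i-1$, and this also holds if $i=1$. By Proposition~\ref{castelnuovo}(ii),
\begin{equation}\label{chain}
mb-\gamma\ \ge\ (m-2i+1)(b-1)+m-\varphi_i(1)\ \ge\ m-\mu+1 .
\end{equation}
If $m=m_0$, then $mb-\gamma$ is positive and even, hence at least $2$. Let $m>m_0$ and suppose that $mb-\gamma\le2$. Then $\mu=m_0=m-1$ and equality holds throughout~\eqref{chain}. As $m$ is odd, $b$ is even, so $m=2i-1$ and
\[
2i-2=\mu=\varphi_i(1)+1=i\bigl(\kappa+2-(i-1)n\bigr).
\]
Since $\mu\ge2$, this forces $i=2$ and $\kappa+2-n=1$, contradicting $\kappa\equiv n\pmod 2$.
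\end{proof}

\begin{theorem}\label{main}
Let $N$ be a big and nef divisor on a smooth projective rational surface $X$. Assume that $X$ is $N$-minimal and let $Z$ be the anticanonical cycle of $N$. For every positive integer $m\ge m_0(N)$ the following hold.
\begin{enumerate}
\item[(i)] The base locus of $|mN|$ is the union of those connected components $\Sigma$ of the null locus for which $\cO_X(mN)$ is not trivial on $Z_\Sigma$. In particular, $|mN|$ is base point free if and only if $\cO_Z(mN)$ is trivial.
\item[(ii)] The restriction $\HH^1(X,mN)\to\HH^1(Z,mN)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
On $\bP^2$ and on Hirzebruch surfaces nef divisors are base point free and have no higher cohomology, so the theorem follows from Remark~\ref{rational}. By Lemma~\ref{adjoint} we may therefore assume that $K+N$ is nef. If $\kappa<0$, then $K\cdot mN\le-2$, and we replace $N$ by $mN$ and $m$ by $1$; this does not change $Z$. Now Lemma~\ref{estimate} applies. Together with Lemma~\ref{unstable}, it shows that every obstruction of length at most one for $mN$ is unstable, and that the divisor $B$ given by Lemma~\ref{reider} is null.

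Let $x$ be a base point of $|mN|$. It gives an obstruction of length one, so $x$ lies on a null divisor $B$ and is a base point of $\cO_B(mN)$. By Lemma~\ref{local}(ii), the bundle $\cO_X(mN)$ is not trivial on $Z_\Sigma$, where $\Sigma$ is the component containing $x$. Conversely, a section of $\cO_X(mN)$ which is non-zero at one point of a component $\Sigma$ vanishes nowhere on $\Sigma$, and so trivializes the bundle on $Z_\Sigma$. This proves (i).

The map in (ii) is surjective, since $N\cdot(K+Z-mN)<0$ implies $\HH^2(X,mN-Z)=0$. Let $u$ lie in its kernel. By Lemma~\ref{local}(i), the class $u$ restricts to zero on $B+Z$, and hence on $B$, for every effective null divisor $B$. By Lemma~\ref{reider}(ii) with $\ell=0$, every linear form on $\HH^1(X,mN)$ vanishes on $u$. Thus $u=0$.
\end{proof}

\begin{cor}\label{ample}
Let $N$ be an ample divisor with $K\cdot N\ge0$ on a smooth projective rational surface. Then $mN$ is base point free with $h^1(X,mN)=0$ for $m\ge m_0(N)$, and it is very ample for $m>m_0(N)$.
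\end{cor}

\begin{proof}
The null locus is empty, so the first assertion is Theorem~\ref{main}. If $mN$ is not very ample, then it has an obstruction of length one or two. For $m>m_0(N)$ this is excluded by Lemmas~\ref{adjoint}, \ref{unstable}, \ref{reider}(i) and~\ref{estimate}.
\end{proof}

\begin{remark}\label{negative}
We will use the following special case on surfaces that need not be $N$-minimal: a nef divisor $N$ with $K\cdot N\le-2$ is base point free and has $h^1(X,N)=0$. If $N$ is big, apply Theorem~\ref{main} and Remark~\ref{rational} on an $N$-minimal model. The other case was noted after Lemma~\ref{adjoint}.
\end{remark}

\section{The $K_X$-trivial part of the nef cone}\label{ktriv}

Recall that an effective divisor $E$ is an \emph{indecomposable curve of canonical type} if it is connected, its multiplicities have no common factor, and $K\cdot C=E\cdot C=0$ for every component $C$. A line bundle on such a curve which has degree zero on each component and has a non-zero section is trivial~\cite{Mu}. These curves are described by Kodaira's list of fibers, in every characteristic (see~\cite{CD}). The second half of the following lemma is classical; compare~\cite[Theorem~III.1]{Ha}.

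\begin{lemma}\label{halphen}
Let $N\ne0$ be nef with $N^2=K\cdot N=0$ and let $X$ be $N$-minimal. Then $|{-K}|$ is not empty and $N$ is a positive integer multiple of $-K$. Let $E\in|{-K}|$ and let $r\le\infty$ be the order of $\cO_E(E)$. For $a\ge1$ we have $h^0(X,aE)=\lfloor a/r\rfloor+1$, and $|aE|$ is base point free if and only if $\cO_E(aE)$ is trivial.
\end{lemma}

\begin{proof}
By Lemma~\ref{adjoint} the divisor $K+N$ is nef. It is orthogonal to $N$, hence proportional to $N$ by the Hodge Index Theorem. Since $K\cdot H<0$, the class $-K$ is a positive multiple of $N$. In particular $K^2=0$, so $-K$ is effective by Riemann--Roch, and it is primitive because $X$ contains an exceptional curve.

From $\cO_X(-E)\simeq\cO_X(K)$ we get $h^0(E,\cO_E)=h^1(E,\cO_E)=1$. Hence $E$ is an indecomposable curve of canonical type, and $h^0(E,aE)$ is $1$ if $r$ divides $a$ and $0$ otherwise. The sequences
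\[
0\longrightarrow\cO_X((a-1)E)\longrightarrow\cO_X(aE)\longrightarrow\cO_E(aE)\longrightarrow0
\]
show that $h^0(X,aE)\le\lfloor a/r\rfloor+1$, and that $E$ is in the base locus of $|aE|$ if $r$ does not divide $a$. Suppose that $r$ is finite. As $\HH^2(X,(r-1)E)=0$, we have $h^1(X,rE)\ge1$, and so $h^0(X,rE)\ge2$ by Riemann--Roch. Some section of $\cO_X(rE)$ is then non-zero on $E$, hence nowhere zero on $E$. Thus $|rE|$ is a base point free pencil, and the lemma follows.
\end{proof}

\begin{theorem}\label{wall}
Let $N\neq0$ be a nef divisor with $K\cdot N=0$ on a smooth projective rational surface $X$. Assume that $X$ is $N$-minimal and let $m\ge2$.
\begin{enumerate}
\item[(i)] If $|{-K}|$ is empty, then $|mN|$ is base point free and $h^1(X,mN)=0$.
\item[(ii)] If $E\in|{-K}|$, then $|mN|$ is base point free if and only if $\cO_E(mN)$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
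By Lemma~\ref{halphen} we may assume that $N$ is big, and then $m_0(N)=2$. In case (ii) the divisor $E$ is null, so $E=\Delta=Z$ and we apply Theorem~\ref{main}.

In case (i), suppose that $K+G\sim G'$ with $G$ effective and null and $G'$ effective. Then $G'$ is null, and $G-G'=\Delta$ by the uniqueness of $\Delta$. Since $\Delta$ is effective, it is an element of $|{-K}|$, a contradiction. We conclude by Remark~\ref{rational} and Theorem~\ref{main}.
\end{proof}

For anticanonical surfaces we recover the following effective form of~\cite[Theorem~5.4]{LT}, which can also be deduced from~\cite{Ha}.

\begin{cor}
Let $E\in|{-K}|$, let $\Gamma\subset\Pic(E)$ be generated by the restrictions of the nef divisors orthogonal to $K$, and let $m\ge2$. Then $|mN|$ is base point free for every nef divisor $N$ if and only if $m\Gamma=0$.
\end{cor}

\begin{proof}
By Remark~\ref{negative} only non-zero nef divisors with $K\cdot N=0$ matter. If $|mN|$ is base point free, then a general member is disjoint from $E$ and $\cO_E(mN)$ is trivial. Conversely, let $\pi\colon X\to X'$ be an $N$-minimal model and let $E'=\pi_*E$. Since $\pi_*\omega_X=\omega_{X'}$ and $R^1\pi_*\omega_X=0$, we have $\pi_*\cO_E=\cO_{E'}$. By the projection formula $\cO_{E'}(mN')$ is trivial if $\cO_E(mN)$ is, and Theorem~\ref{wall}(ii) applies.
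\end{proof}

\begin{remark}
The only nef divisors that we have not treated are those with $N^2=0$ and $K\cdot N>0$. For these, restriction to curves orthogonal to $N$ does not detect semiampleness. On the blow-up of the complex plane at $16$ very general points, the class of quartics through the points is positive on every curve and has no effective multiple~\cite{Na}.
\end{remark}

\section{The anticanonical divisor is only pseudo-effective}\label{pseff}

In this section $-K$ is pseudo-effective and $|{-K}|$ is empty. We fix an effective $\bQ$-divisor $\Theta$ numerically equivalent to $-K$. It exists (see~\cite{Sa1}) because the positive part $P$ of the Zariski decomposition of $-K$ satisfies $-K\cdot P=P^2\ge0$, so its integral multiples are effective by Riemann--Roch. Every nef divisor $N$ has $\kappa=K\cdot N\le0$.

\begin{lemma}\label{noadj}
If $N$ is big and nef and $G$ is an effective null divisor, then $K+G$ is not effective. The same holds on every $N$-minimal model.
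\end{lemma}

\begin{proof}
Suppose that $K+G\sim G'\ge0$. Then $\kappa=0$, so $G'$ and $\Theta$ are null. The null divisors $\Theta$ and $G-G'$ are numerically equivalent, hence equal. Thus $\Theta\in|{-K}|$, a contradiction. For the last assertion, note that $K+\pi^*G$ is effective whenever $K_{X'}+G$ is.
\end{proof}

\begin{theorem}\label{bigpe}
Let $N$ be a big and nef divisor on $X$.
\begin{enumerate}
\item[(i)] We have $h^1(X,N)=0$, and $|mN|$ is base point free for every $m\ge2$.
\item[(ii)] Assume that $K\cdot N<0$ or $N^2>4$. Then $|N|$ has a base point if and only if there is an effective divisor $B$ with $p_a(B)=N\cdot B=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $B$ is as in (ii) and that $|N|$ is base point free. Write $B=C+G$, with $C$ integral and $G$ null. A general member of $|N|$ meets $B$ in a single reduced point $y\in C$, and infinitely many points arise in this way. Since $\cO_B(y)$ is generated at $y$, the map $\HH^1(B,\cO_B)\to\HH^1(B,\cO_B(y))$ is bijective. Dually, every section of $\omega_B$ vanishes at $y$. By (F1) there is a non-zero section of $\cO_X(K+B)$, and it must vanish along $C$. Hence $K+G$ is effective, contrary to Lemma~\ref{noadj}. This proves one implication in (ii).

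For the other assertions we pass to an $N$-minimal model, replacing $\Theta$ by its image; pulling back preserves $p_a(B)$ and $N\cdot B$. From now on we use only the existence of $\Theta$ and the conclusion of Lemma~\ref{noadj}. Since $m_0(N)\le2$, the statement on $|mN|$ follows from Theorem~\ref{main} and Remark~\ref{rational}. It remains to study $N$ itself. By Lemma~\ref{adjoint} and Remark~\ref{negative} we may assume that $A=K+N$ is nef and that $\kappa\in\{0,-1\}$. Put $L=N-K$, so that $N\cdot L>0$ and $L^2=A^2-4\kappa\ge0$.

Consider an unstable obstruction of length $\ell\le1$ for $N$, let $B$ be given by Lemma~\ref{reider}, and let $b=N\cdot B$. The even number $\gamma(B)$ is at least $b-\ell\ge-1$, so it is non-negative. By (F1) and Lemma~\ref{noadj} the divisor $B$ is not null. With Proposition~\ref{castelnuovo}(i) this gives
\begin{equation}\label{first}
1\le b\le\frac{n-\kappa}{2},\qquad b-\ell\le\gamma(B)\le b+\kappa .
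\end{equation}
Write $B-\Theta=B'-\Theta'$, where $B'$ and $\Theta'$ are effective with no common component, and let $b'=N\cdot B'$. Then $L-B\equiv N-B'+\Theta'$. By Lemma~\ref{reider}(iii) and the Hodge Index Theorem we have $\ell\ge b'-B'^2\ge b'-b'^2/n$. Since $N\cdot\Theta=-\kappa$, we obtain
\begin{equation}\label{second}
b+\kappa\le b'\le b,\qquad b'(n-b')\le\ell n .
\end{equation}

If $h^1(X,N)\ne0$, there is an obstruction of length zero, and it is unstable by Lemma~\ref{unstable}. By~\eqref{first} we have $\kappa=0$ and $0<b<n$, which contradicts~\eqref{second}. This proves (i).

Let now $x$ be a base point of $|N|$, choose an obstruction $(x,e)$, and suppose that it is unstable. If $\kappa=-1$, then $\gamma(B)=b-1$ and $b$ is odd. If $\kappa=0$, then $n\ge6$ by hypothesis. In either case, $b>1$ would imply $n\ge5$ and $2\le b'\le n-2$, so that $b'(n-b')\ge2(n-2)>n$, contrary to~\eqref{second}. Hence $b=1$, and $\gamma(B)=0$ by~\eqref{first}, as required.

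Finally we show that $(x,e)$ is unstable. By Lemma~\ref{unstable} this holds unless $\kappa=0$ and $A^2\le1$. In that case $K\cdot A=A^2-n\le-5$, so $|A|$ is base point free by Remark~\ref{negative}, and $h^0(X,A)=1+n/2\ge4$. If $A^2=1$, the image of $X$ under $|A|$ would be a plane, which is absurd. Thus $A^2=0$ and $A\sim af$, where $f$ is the fiber class of a ruling $\phi\colon X\to\bP^1$; moreover $N\cdot f=2$ and $2a=n$. Write
\[
\phi_*\cO_X(N)\simeq\cO(d_1)\oplus\cO(d_2)\oplus\cO(d_3),\qquad d_1\ge d_2\ge d_3 .
\]
By (i) we have $d_3\ge-1$ and $\sum(d_i+1)=h^0(X,N)=a+1$. By Remark~\ref{negative} the system $|N+f|$ is base point free, so $\phi^*\phi_*\cO_X(N)\to\cO_X(N)$ is surjective. As $|N|$ has a base point, $d_3=-1$.

Since $\Theta\cdot f=2$, some null curve $S$ dominates $\bP^1$. If $d_2>0$, then the first two summands map to zero in the degree zero bundle $\cO_S(N)$, while the third has negative degree and cannot surject onto it. Therefore $d_2\le0$ and $d_1\ge a-1$. So there is an effective divisor $B_1\sim N-(a-1)f$, and it contains the base point $x$. The group $\Ext^1(\cO_X(L-B_1),\cO_X)$ is dual to $\HH^1(X,(a-1)f)=0$, and hence the inclusion $\cO_X(L-B_1)\subset\cI_x(L)$ lifts to $V$. As $2N\cdot(L-B_1)=2(n-2)\ge n$, the obstruction is unstable.
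\end{proof}

Two cases are excluded in (ii). If $K\cdot N=0$ and $N^2=2$, then $|N|$ is a pencil by (i), so it always has base points. If $K\cdot N=0$ and $N^2=4$, the criterion can fail (Example~\ref{hesse}). We turn to divisors that are not big, where only the case $K\cdot N=0$ remains.

\begin{theorem}\label{eleven}
Let $N\ne0$ be a nef divisor on $X$ with $N^2=K\cdot N=0$, and write $N\sim aN_0$ with $N_0$ primitive and $a\ge1$. There is an integer $r$ with $1\le r\le11$, depending only on $N_0$, such that $h^0(X,N)=\lfloor a/r\rfloor+1$ and $|N|$ is base point free if and only if $r$ divides $a$.
\end{theorem}

\begin{proof}
Let $\pi\colon X\to X'$ be an $N$-minimal model and let $E\subset X'$ and $r$ be as in Lemma~\ref{halphen}, so that $N_0\sim\pi^*E$. We must show that $r\le11$. Put $R=K-\pi^*K_{X'}$, an effective exceptional divisor, and $\Theta'=\pi_*\Theta$. Then $\Theta=\pi^*\Theta'-R$, whereas the anticanonical divisor $\pi^*E-R$ is not effective. In particular $\Theta'\ne E$, so some multiple of $E$ moves and $r$ is finite.

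The complete pencil $|rE|$ defines a morphism $X'\to\bP^1$ with connected fibers. A fiber $F\ne rE$ is not a multiple $tF_0$ with $t>1$, since otherwise $t$ would divide $r$ and $h^0(X',(r/t)E)\ge2$. Thus $F$ is an indecomposable curve of canonical type. By Kodaira's list its multiplicity at any point is at most $11$. This value occurs where the components of multiplicities $5$ and $6$ of a fiber of type ${\rm II}^*$ meet.

Since $\Theta'\equiv E$, Zariski's Lemma gives $\Theta'=\alpha E+\sum\beta_iF_i$, where the $F_i\ne rE$ are distinct fibers, the coefficients are non-negative and $\alpha+r\sum\beta_i=1$. If $R$ were supported over $E$, then $\pi^*E-R\ge\alpha\pi^*E-R\ge0$, which is false. So $\pi$ factors through the blow-up of a point $x\notin E$. The corresponding curve has coefficient $\mult_x\Theta'-1\ge0$ in $\Theta$. Hence $x$ lies on some $F_i$ and $1\le\beta_i\,\mult_xF_i\le11/r$.
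\end{proof}

\begin{cor}\label{uniform}
Let $X$ be a smooth projective rational surface whose anticanonical divisor is pseudo-effective and not effective. For every nef divisor $N$ the system $|mN|$ is base point free for some $m$ with $1\le m\le11$, and $|27720N|$ is base point free. In every characteristic, neither number can be replaced by a smaller one.
\end{cor}

\begin{proof}
Combine Theorems~\ref{bigpe} and~\ref{eleven} with Remark~\ref{negative}, and note that $27720$ is the least common multiple of $1,\dots,11$. Optimality follows from Example~\ref{two-star}.
\end{proof}

\section{Examples attaining the bounds}\label{exa}

Fix integers $n\ge1$ and $\kappa\ge0$ of the same parity. In the first two examples we construct, in every characteristic, a nef divisor $N$ with $N^2=n$ and $K\cdot N=\kappa$, together with a smooth curve $C$ of genus $g\geq1$ and a point $w\in C$ such that
\begin{equation}\label{weier}
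\cO_C(N)\simeq\cO_C(w),\qquad K_C\sim(2g-2)w .
\end{equation}
Then $w$ is a base point of $|(2g-1)N|$, because it is a base point of $|K_C+w|$. Likewise $2gN$ is not very ample, because $K_C+2w$ is not. In both examples $C$ is a separable double cover of $\bP^1$ ramified at $w$.

\begin{example}\label{hyper}
Let $g=\lfloor(\kappa+3)/2\rfloor$ and $c=\lfloor n/2\rfloor$. The double cover $\phi\colon C\to\bP^1$ embeds $C$ as a bisection of the Hirzebruch surface $S=\bP(\phi_*\cO_C)$. If $f$ is the fiber class, then $K_S+C\sim(g-1)f$ and $C^2=4g+4$. The line bundle $\cO_C(C+cf)(-w)$ is very ample, so it has a reduced member with no two points in the same fiber. Blow up the points of this member. If $n$ is even, also blow up a point outside $C$ in a new fiber, and call its exceptional curve $E$; if $n$ is odd, put $E=0$. On the resulting surface $X$ denote the strict transform of $C$ again by $C$, and let
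\[
N:=C+cf-E .
\]
Then~\eqref{weier} holds and $K+N\sim(g-1+c)f$. It follows that $N^2=n$ and $K\cdot N=\kappa$, and that $N$ is positive on $C$ and on every component of a fiber. Since $cf-E$ is effective and vertical, $N$ is nef and all its null curves are disjoint from $C$. As $K+N$ is nef, $X$ is $N$-minimal. Thus $|(2g-1)N|$ has a base point outside the null locus. If $n\ge3$, then $cf-E$ contains a full fiber and $N$ is ample.
\end{example}

\begin{example}\label{tetra}
Assume that $\kappa\ge n\ge2$. Let $g=\kappa+2-n$, and let $\phi\colon C\to\bP^1$ be the composite of the double cover with a separable map $\bP^1\to\bP^1$ of degree two. The fibers of $\phi$ are linearly equivalent to $4w$. The effective divisors $T$ of degree three contained in a fiber of $\phi$ form a one-dimensional family. The special line bundles of degree $\kappa+1$ form a set of dimension at most $2g-2-(\kappa+1)\le g-2$. Hence, if $M$ is a general line bundle of degree $\kappa+4$, then $M(-T)$ is non-special for all $T$, and each $T$ imposes three conditions on $|M|$.

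A general pencil in $|M|$ is therefore base point free, has no member containing a divisor $T$, and separates the points of a fixed reduced fiber of $\phi$. Together with $\phi$, it maps $C$ birationally onto a curve in $\bP^1\times\bP^1$ all of whose singular points have multiplicity two. This curve has class $-2K+\kappa f$, where $f$ is the fiber class of the projection inducing $\phi$, and blowing up a double point preserves this relation. Resolving the singularities, we obtain a ruled surface $X_0\supset C$ with $C\sim-2K_{X_0}+\kappa f$. Let $X$ be the blow-up of $X_0$ at $w$, with exceptional curve $E$, and put
\[
N:=-K+\tfrac12(n+\kappa)f,\qquad\text{so that}\qquad 2N\sim C+nf-E
\]
for the strict transform $C$. By adjunction $K_C$ is the restriction of $N+E+\frac12(g-2)f$, and~\eqref{weier} follows. From $N\cdot C=N\cdot E=1$ and $N\cdot f=2$ we get $N^2=n$ and $K\cdot N=\kappa$.

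A component $F$ of a fiber of $X_0$ is smooth and satisfies $-2K_{X_0}\cdot F=C\cdot F\ge0$, with strict inequality if $w\in F$. Hence $N$ is non-negative on the vertical curves of $X$. It is positive on the other curves, because $nf-E$ contains a full fiber. So $N$ is nef and its null curves are orthogonal to $K$. Thus $X$ is $N$-minimal and $Z=0$, and yet $|(2g-1)N|$ has a base point.
\end{example}

\begin{prop}
Let $n$ and $\kappa$ be integers of the same parity with $0\le\kappa\le4n-2$. In every characteristic there are $X$ and $N$ as in Theorem~\ref{main}, with $N^2=n$ and $K\cdot N=\kappa$, for which statement {\rm(i)} fails when $m=m_0(N)-1$. If moreover $n\ge3$ and $\kappa\le2n-2$, then the bounds for base point freeness and very ampleness in Corollary~\ref{ample} are both optimal.
\end{prop}

\begin{proof}
If $\kappa\le2n-2$, then $\mu=\kappa+2$. In this case, and also if $n=\kappa=1$, we have $m_0=2\lfloor(\kappa+3)/2\rfloor$ and we use Example~\ref{hyper}. In the remaining cases $n\ge2$ and $2n\le\kappa+2\le4n$. The maximum in~\eqref{mu} is then attained at $j=2$, so $m_0=2(\kappa+2-n)$ and we use Example~\ref{tetra}.
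\end{proof}

\begin{example}\label{two-star}
Let $2\le r\le11$. Choose a smooth plane cubic with a flex $o$ and a point $p$ such that $p-o$ has order $r$; in positive characteristic any ordinary cubic will do. Blow up $p$, and blow up eight times at $o$ along the cubic. On the resulting surface $X'$ the strict transform $E$ of the cubic is anticanonical and $\cO_E(E)\simeq\cO_E(o-p)$. By Lemma~\ref{halphen}, $|E|=\{E\}$ and $|rE|$ is a base point free pencil.

The first seven exceptional components over $o$ and the strict transform of the flex tangent form a configuration of $(-2)$-curves of type $E_8$, disjoint from $E$. They lie in a fiber $F\sim rE$, which must be of type ${\rm II}^*$. Let $\pi\colon X\to X'$ be the blow-up of the point of multiplicity $11$ of $F$. Then $-rK$ is effective and $-K$ is not. The nef divisor $N=\pi^*E$ has $|mN|$ base point free if and only if $r$ divides $m$. Thus every value $2\le r\le11$ occurs in Theorem~\ref{eleven}.
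\end{example}

\begin{example}\label{hesse}
In characteristic $3$, fix $x\in\bP^2(\bF_3)$ and let $X$ be the blow-up of the other twelve points of $\bP^2(\bF_3)$. Let $E_1,\dots,E_{12}$ be the exceptional curves and let $h$ be the class of a line. The nine $\bF_3$-lines missing $x$ give disjoint $(-3)$-curves whose sum lies in $|{-3K}|$, so $-K$ is pseudo-effective and not effective. The divisor $N=h-K=4h-\sum E_i$ is orthogonal to these curves, hence nef, with $N^2=4$ and $K\cdot N=0$. By Theorem~\ref{bigpe}(i) we have $h^0(X,N)=3$. Thus $|N|$ is spanned by the quartics $x_i^3x_j-x_ix_j^3$, and $x$ is a base point.

Suppose that $B$ is effective with $p_a(B)=N\cdot B=1$, and write $K+B\sim dh-\sum m_iE_i$. Then $d\ge0$ by (F1), and
\[
\sum m_i=4d-1,\qquad\sum m_i^2=d^2-d+1 .
\]
The Cauchy--Schwarz inequality gives $d\le1$, and $d=1$ is impossible since $\sum m_i\le\sum m_i^2$. Therefore $B\sim E_i-K$ for some $i$. This class has degree $3$ and is negative on six of the nine lines, so it is not effective. Hence the restriction in Theorem~\ref{bigpe}(ii) cannot be omitted for $N^2=4$.
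\end{example}

\end{document}
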